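# Optimal Labels for All-Pairs Nearest Mincuts in Graphs and Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nearest $(s,t)$-mincut $\mathsf{Near}(s,t)$ of a weighted undirected graph is the smallest minimum $s,t$-cut that contains $s$. Bhanja, Kenneth-Mordoch and Petruschka recently showed that the nearest mincuts of all pairs fit in $O(n)$ words. Their structure answers a query in $O(n)$ time by ascending a global hierarchy.

We show that no global structure is needed. Each vertex can be given a label of $O(\log n)$ bits so that the labels of $s$, $t$ and $v$ alone decide, in $O(1)$ time, whether $v\in\mathsf{Near}(s,t)$. The same labels decide whether inserting an edge increases the $(s,t)$-mincut. This label length is optimal and independent of the weights. With $O(n)$ words in total, we also list $\mathsf{Near}(s,t)$ in time proportional to its size.

The results extend to hypergraphs of every rank $r$. Labels of $O(r\log n)$ bits suffice, which is optimal for $r\le n^{1-\varepsilon}$. The total number of bits needed to encode all nearest mincuts is $\Theta(nr\log(2n/r))$ for all $2\le r\le n$. The proofs replace the connectivity carcass by a labeling scheme for set families of bounded local width.

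## 1 Introduction

Let $G=(V,E)$ be a connected undirected graph with $n$ vertices and positive edge weights. An *$(s,t)$-cut* is a vertex set that contains $s$ and avoids $t$. It is an *$(s,t)$-mincut* if the edges leaving it have the least possible weight. The $(s,t)$-mincuts are closed under union and intersection, so two of them are canonical.

**Definition 1.1.** The *nearest* mincut $\mathsf{Near}(s,t)$ is the intersection of all $(s,t)$-mincuts. The *farthest* mincut $\mathsf{Far}(s,t)$ is their union. Thus $\mathsf{Far}(t,s)=V\setminus\mathsf{Near}(s,t)$.

A Gomory–Hu tree [GH61] stores some mincut for every pair in $O(n)$ words, but not necessarily the nearest one. For a fixed source, nearest and farthest mincuts also have $O(n)$-word representations [BGK22]. Bhanja, Kenneth-Mordoch and Petruschka [BKP26] obtained such a representation for all pairs, using the connectivity carcass [DV94]. It reports $\mathsf{Near}(s,t)$ in $O(n)$ time. Bhanja, Parter and Petruschka [BPP26b] extended it to recover, in the same space and time, all classes of vertices that no $(s,t)$-mincut separates.

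Both structures are centralized, and both spend $O(n)$ time on a pair $s,t$ even when the query concerns one further vertex. We ask whether the information can instead be spread evenly over the vertices, $O(1)$ words each, so that a query consults only the vertices it names.

There are two reasons for doubt. Labels that report the *value* of the $(s,t)$-mincut need $\Omega(\log^2 n)$ bits [KKKP04], although all the values fit in one tree. Also, representing all nearest mincuts can require $\Omega(n)$ minimal Gomory–Hu trees [BKP26].

**Optimal labels for all-pairs nearest mincuts.** Our main result answers the question affirmatively.

**Theorem 1.2.** *The vertices of any weighted undirected graph can be given labels of $O(\log n)$ bits with the following property. For all $s\ne t$ and $v$, the labels of $s,t,v$ determine whether $v\in\mathsf{Near}(s,t)$. The decision takes $O(1)$ worst-case time.*

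Time is measured on a word RAM with $\Theta(\log n)$-bit words. The constant bound uses a lookup table of $O(\sqrt n)$ words that depends only on $n$. Without the table, decoding takes $O(\log n)$ time. All our structures can be built in polynomial time.

Storing the labels in an array and testing every $v$ recovers the main theorem of [BKP26]. Fixing $s$ gives constant-time reachability in the farthest mincut DAG of [BGK22] with $O(n)$ words. The bound in [BPP26a] was $O(n^{3/2})$, and improving it was left open there.

**Hypergraphs.** A hypergraph has *rank $r$* if each hyperedge has at most $r$ vertices. A cut pays the weight of every hyperedge that it splits. Gomory–Hu trees exist for every rank, but the four-component inequality used in [BKP26] fails for general hypergraphs. We show that the cost of nearest mincuts grows linearly with the rank.

**Theorem 1.3.** *Theorem 1.2 holds for weighted hypergraphs of rank $r$, with labels of $O(r\log n)$ bits and query time $O(r)$.*

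**Theorem 1.4.** *For a weighted hypergraph of rank $r$, a structure of $O(rn)$ words lists the smaller of $\mathsf{Near}(s,t)$ and its complement in $O(r)$ time per listed vertex. The structure can be encoded in $O(nr\log(2n/r))$ bits.*

In a graph, we can therefore list $\mathsf{Near}(s,t)$ in $O(|\mathsf{Near}(s,t)|)$ time. The bit bound is tight for every rank.

**Theorem 1.5.** *For $2\le r\le n$, encoding all nearest mincuts of a rank-$r$ hypergraph requires $\Omega(nr\log(2n/r))$ bits in the worst case. Hence the label length is optimal in Theorem 1.2, and in Theorem 1.3 whenever $r\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$.*

**Sensitivity labels for the insertion of an edge.** Nearest mincuts determine the effect of an insertion [PQ80]. The authors of [BKP26] asked for an insertion oracle with $O(n)$ space and $o(n)$ query time. The labels give constant time; Table 1 compares the bounds.

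**Corollary 1.6.** *The labels of $s$, $t$ and the vertices of a new edge or hyperedge $f$ determine whether inserting $f$ increases the $(s,t)$-mincut value. This takes $O(1)$ time for an edge in a graph, and $O(r|f|)$ time in general.*

| Result | Scope | Space (words) | Insertion query |
|---|---|---|---|
| [BGK22, BP22] | all pairs, graphs | $O(n^2)$ | $O(1)$ |
| [BPP26a] | single source, graphs | $O(n^{3/2})$ | $O(1)$ |
| [BKP26, BPP26b] | all pairs, graphs | $O(n)$ | $O(n)$ |
| **This work** | all pairs, graphs | $O(1)$ per vertex label | $O(1)$ |
| **This work** | all pairs, rank $r$ | $O(r)$ per vertex label | $O(r)$ |

*Table 1: Deciding whether a new edge increases the mincut of a given pair.*

## 2 Preliminaries

We work in a connected hypergraph of rank $r\ge2$ with positive weights. Let $\delta(X)$ be the set of hyperedges that meet both $X$ and $V\setminus X$, and let $c(X)$ be their total weight. The $(s,t)$-mincut value is $\lambda(s,t)$. A set *separates* two vertices if it contains exactly one of them. It *splits* $U$ if it separates two vertices of $U$. Logarithms are to base two.

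The function $c$ is symmetric and submodular, hence posimodular. This gives the standard uncrossing lemma.

**Lemma 2.1.** *Let $A$ be an $(a,b)$-mincut and $A'$ an $(a',b')$-mincut. Suppose one of $A\cap A'$, $A\cup A'$ separates $a,b$ and the other separates $a',b'$. Then each is a minimum cut for that pair. The same holds for $A\setminus A'$ and $A'\setminus A$.*

**Fact 2.2** ([GH61]; [GR95] for symmetric submodular functions). *There is a weighted tree on $V$, the Gomory–Hu tree, with the following properties. Deleting a tree edge $ab$ leaves the two sides of an $a,b$-mincut, and $ab$ has weight $\lambda(a,b)$. The least weight on the tree path from $s$ to $t$ is $\lambda(s,t)$.*

### Local width and tree codes

Chains and antichains refer to inclusion. A set family is *locally $k$-wide* if every antichain of members with a common element has size at most $k$. The traces of such a family on any subset again form a locally $k$-wide family.

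**Theorem 2.3** (Knill [Kni94]). *For $k\ge2$, a locally $k$-wide family of subsets of an $m$-element set has at most $(2k)^{k-1}m$ members.*

The next lemma is a weighted form of the ancestor codes of [AGKR04]. It is proved in Appendix A. Consider an ordered rooted tree whose internal nodes have at least two children, and whose leaves have positive weights $w$ of total $W$. Each edge is *solid* or *dashed*. Every node has at most one solid edge to a child, and edges to leaves are dashed.

**Lemma 2.4.** *Each dashed edge can be given a binary* record *with the following properties. The* code *of a leaf $x$ is the sequence of records on its root path. If there are $d$ of them, the code has $O(d+\log(W/w(x)))$ bits. By scanning the codes of distinct leaves $x,y$, one finds:*

1. *which of $x,y$ is further left;*
2. *the number of dashed edges above $\mathrm{lca}(x,y)$, and which of the two edges from this node towards $x$ and $y$ are dashed;*
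3. *given also the code of a leaf $v$, whether $\mathrm{lca}(x,v)$ is a proper descendant of $\mathrm{lca}(x,y)$.*

## 3 Technical Overview

**From cuts to set families.** A vertex $v$ lies outside $\mathsf{Near}(s,t)$ exactly when some $s,t$-mincut separates it from $s$. We find $r$ families of cuts, each locally $5$-wide, that together contain such a witness whenever one exists. The rest of the labeling argument uses nothing else about cuts.

Let $\mathcal S$ be a family of nonempty proper subsets of $V$ that separates every pair of vertices, and let each $S\in\mathcal S$ have a real *value* $\mathrm{val}(S)$. A member is *tight* for $s,t$ if it has the least value among the members that separate $s,t$.

**Theorem 3.1.** *Fix $k\ge2$. If $\mathcal S$ is locally $k$-wide, then there are $O(\log n)$-bit vertex labels with the following property. From the labels of $s\ne t$ and $v$, one decides in $O(1)$ time whether some set tight for $s,t$ separates $s$ from $v$.*

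**Positions on chains.** We partition $\mathcal S$ into chains so that each vertex occurs in $O(\log n)$ of them. Writing down its position on each chain would take $O(\log^2 n)$ bits. Theorem 2.3 implies that these positions have total entropy $O(\log n)$ on average over the vertices. A reweighting argument makes the bound hold for every vertex.

**Finding the tight chains.** The decoder must learn which chains contain a tight set, but the labels have no room for values. We use the hierarchy obtained by splitting $V$ in order of value. Along any root-to-leaf path, the size classes of the relevant chains form $k$ interleaved monotone sequences. This lets us name each chain with $O(1)$ amortized bits.

**Organization of the paper.** Section 4 proves the structural results on mincuts. Sections 5–7 prove Theorem 3.1 and deduce Theorems 1.2 and 1.3. Section 8 treats reporting, Section 9 insertions, and Section 10 the lower bound.

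## 4 The Width of Nearest Mincuts

The goal of this section is the following theorem.

**Theorem 4.1.** *There are locally $5$-wide families $\mathcal S_1,\dots,\mathcal S_r$ of cuts such that, for all $s\neq t$:*

1. *each $\mathcal S_i$ contains a set of capacity $\lambda(s,t)$ that separates $s,t$;*
2. *if $v\notin\mathsf{Near}(s,t)$, then some $\mathcal S_i$ contains such a set that also separates $s,v$.*

### 4.1 Independent farthest mincuts

Two farthest mincuts are *independent* if neither contains the other and their union is not $V$. The first lemma is a variant of the analysis of crossing nearest mincuts in [BKP26, Section 4].

**Lemma 4.2.** *If $F=\mathsf{Far}(t,s)$ and $F'=\mathsf{Far}(t',s')$ are independent, then $t\notin F'$.*

*Proof.* Suppose $t\in F'$, so that $F\cap F'$ is a $(t,s)$-cut. If $s'\notin F$, then $F\cup F'$ is a $(t',s')$-mincut by Lemma 2.1, which gives $F\subseteq F'$. Hence $s'\in F$. There are three cases.

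* If $s\in F'$, then $F'\setminus F$ is an $(s,t)$-cut and $F\setminus F'$ is an $(s',t')$-cut. So $F'\setminus F$ is an $(s,t)$-mincut. It therefore contains $\mathsf{Near}(s,t)=V\setminus F$, and $F\cup F'=V$.
* If $s\notin F'$ and $t'\in F$, then $F\cap F'$ is a $(t',s')$-cut and $F\cup F'$ is a $(t,s)$-cut. So $F\cup F'$ is a $(t,s)$-mincut, and $F'\subseteq F$.
* If $s\notin F'$ and $t'\notin F$, then $F$ separates $s',t'$, so $c(F')\le c(F)$. Thus the $(t,s)$-cut $F'$ is a mincut, and $F'\subseteq F$.

Each case contradicts independence. ∎

In a graph, three mincuts to a common source that each have a private terminal have empty intersection; see [BGK22, BPP26a]. In a hypergraph the intersection can be nonempty, but its boundary is restricted.

**Lemma 4.3.** *Let $F_1,\dots,F_q$ be pairwise independent, with $q\ge3$. Put $X=\bigcap_j F_j$ and $P_j=F_j\setminus\bigcup_{l\ne j}F_l$. Then every hyperedge in $\delta(X)$ meets every $P_j$.*

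*Proof.* For a hyperedge $e$, let $a(e)$ count the indices $j$ with $e\in\delta(F_j)$. Let $b(e)$ count those with $e\in\delta(P_j)$.

We first show $b(e)\le a(e)$. If $e$ meets at least two of the $P_j$, it lies in $\delta(F_j)$ for each $P_j$ that it meets. Otherwise $b(e)\le1$. In that case, if $e\in\delta(P_j)$, then $e$ has a vertex in $P_j$ and a vertex outside $F_j$ or inside another $F_l$. So $a(e)\ge1$.

Write $F_j=\mathsf{Far}(t_j,s_j)$. By Lemma 4.2, $P_j$ is a $(t_j,s_j)$-cut, so $\sum_j c(P_j)\ge\sum_j c(F_j)$. Since weights are positive, $a(e)=b(e)$ for every $e$.

Now let $e\in\delta(X)$. Then $a(e)\ge1$, so $e$ meets some $P_j$. As $e$ also meets $X$, it lies in $\delta(F_l)$ for all $l\ne j$. Hence $b(e)=a(e)\ge q-1\ge2$, and $e$ meets a second set $P_l$. This gives $e\in\delta(F_j)$ too, so $b(e)=a(e)=q$. ∎

**Corollary 4.4.** *For any vertices $u,v$, an antichain of farthest mincuts that contain $u$ and avoid $v$ has size at most $\max\{2,r-1\}$. The same holds for nearest mincuts.*

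*Proof.* The members of the antichain are pairwise independent. Suppose there are $q\ge3$. By connectivity $\delta(X)$ contains a hyperedge, and it has at least $q+1$ vertices by Lemma 4.3. For nearest mincuts, take complements. ∎

### 4.2 Slices of a farthest mincut

To get constant width for every rank, we write each farthest mincut as a union of $r$ mincuts. The *components* of a set $F$ are its connected components when only hyperedges contained in $F$ are used. Any union $Y$ of components satisfies $\delta(Y)\subseteq\delta(F)$.

For every nonempty $K\subsetneq V$, fix a hyperedge in $\delta(K)$ and list its vertices as $x_1(K),\dots,x_r(K)$, with repetitions if necessary. The *$i$-walk* in $F$ moves from a component $K$ to the component containing $x_i(K)$. It stops if $x_i(K)\notin F$, and it may cycle.

For $F=\mathsf{Far}(t,s)$, the *$i$-slice* $F^i_t$ is the union of the components whose $i$-walk visits the component of $t$.

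**Lemma 4.5.** *The component $K_t$ of $t$ satisfies $\delta(K_t)=\delta(F)$. Each $F^i_t$ is a $(t,s)$-mincut, and $F=\bigcup_{i=1}^r F^i_t$.*

*Proof.* The sets $K_t$ and $F^i_t$ are $(t,s)$-cuts with boundary inside $\delta(F)$. As $F$ is a mincut, their boundaries equal $\delta(F)$. For any component $K$, the hyperedge fixed for $K$ therefore meets $K_t$. So $x_i(K)\in K_t$ for some $i$. ∎

**Lemma 4.6.** *If $F=\mathsf{Far}(t,s)$ is contained in $F'=\mathsf{Far}(t',s')$, then their $i$-slices are nested or disjoint.*

*Proof.* Let $v$ lie in both slices. If $F=F'$, the walk from $v$ visits the components of both $t$ and $t'$. The slice of the one visited first is contained in the slice of the other.

Assume $F\subsetneq F'$. Let $K^*$ and $K'$ be the components of $t$ and $t'$ in $F'$. Consider a component $K$ of $F$ that is not a component of $F'$. Some hyperedge of $\delta(K)$ is contained in $F'$. By Lemma 4.5 it meets the component of $t$ in $F$, so $K\subseteq K^*$.

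Consequently, from any vertex of $F^i_t$, the walks in $F$ and $F'$ agree until they enter $K^*$, and they do enter it. It remains to show that the walk in $F'$ from $K^*$ visits $K'$.

The walk in $F'$ from $v$ visits both $K^*$ and $K'$. Suppose it visits $K'$ strictly before its first visit to $K^*$. Then $K'$ is a component of $F$, so $\delta(F')=\delta(K')\subseteq\delta(F)$. The nonempty sets $V\setminus F'$ and $F'\setminus F$ then partition $\mathsf{Near}(s,t)$, and both have boundary inside $\delta(F)$. The one containing $s$ contradicts the minimality of $\mathsf{Near}(s,t)$. ∎

**Lemma 4.7.** *The $i$-slices of three pairwise independent farthest mincuts have no common vertex.*

*Proof.* Use the notation of Lemma 4.3, and let $Y\subseteq X$ be the intersection of the slices. By that lemma, no hyperedge of $\delta(X)$ is contained in any $F_j$. So a vertex $u\in X$ has the same component $K\subseteq X$ in all three sets $F_j$. By Lemma 4.2, $K$ contains no $t_j$.

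If $u\in Y$, it follows that $x_i(K)$ lies in all three slices. Hence the walk from $u$ never leaves $Y$. But it must visit the component of $t_1\notin X$, a contradiction. ∎

*Proof of Theorem 4.1.* Fix a vertex $\rho$. Let $\mathcal G$ consist of the sides of the Gomory–Hu tree edges that avoid $\rho$. This family is laminar, hence locally $1$-wide. Define
$$\mathcal A_i=\{F^i_t: F=\mathsf{Far}(t,s),\ \rho\notin F\},\qquad \mathcal B_i=\{V\setminus F: F=\mathsf{Far}(t,s),\ \rho\in F^i_t\}.$$

Take an antichain of three members of $\mathcal A_i$ with a common vertex. Their farthest mincuts are incomparable by Lemma 4.6 and avoid $\rho$, so they are independent. This contradicts Lemma 4.7.

Take such an antichain in $\mathcal B_i$. The complements are independent, and their $i$-slices all contain $\rho$. This again contradicts Lemma 4.7.

Thus $\mathcal S_i=\mathcal G\cup\mathcal A_i\cup\mathcal B_i$ is locally $5$-wide, and $\mathcal G$ gives item 1. For item 2, let $v\in F=\mathsf{Far}(t,s)$ and apply Lemma 4.5. If $\rho\notin F$, choose $i$ with $v\in F^i_t$ and take $F^i_t\in\mathcal A_i$. Otherwise choose $i$ with $\rho\in F^i_t$ and take $V\setminus F\in\mathcal B_i$. ∎

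## 5 Data Structure: Chains and Their Codes

In Sections 5–7, $\mathcal S$ is the family of Theorem 3.1, and hidden constants depend only on $k$. The *level* of $S$ is $\lfloor\log|S|\rfloor$. Put $h=\lfloor\log n\rfloor$. A vertex *meets* a chain if it lies in the largest member of the chain.

### 5.1 A partition into chains

Grouping sets by level is standard for cross-free families; see [KPT17]. We also need short names for the resulting chains.

**Lemma 5.1.** *The family $\mathcal S$ can be partitioned into chains, each within one level, so that every vertex meets at most $4k^2$ chains per level. Each vertex has a* directory *of $O(\log n)$ bits that lists the chains it meets. A simultaneous scan of two directories identifies their common chains.*

*Proof.* Let $\mathcal M_\ell$ be the antichain of maximal sets among the members of level at most $\ell$. For $\ell<h$, give each member of $\mathcal M_\ell$ a parent in $\mathcal M_{\ell+1}$ that contains it, possibly itself.

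For $\ell=h,\dots,0$, we partition $\mathcal M_\ell$ into *bins*, each with total set size below $2^{\ell+2}$. Consider a bin of level $\ell+1$. The children of its members form an antichain on fewer than $2^{\ell+3}$ vertices, so their total size is below $k2^{\ell+3}$. Each child has size below $2^{\ell+1}$. Pack them greedily, closing a bin once its total reaches $2^{\ell+1}$. This creates at most $4k+1$ child bins. Pack $\mathcal M_h$ in the same way below an artificial root.

Assign each $S\in\mathcal S$ of level $\ell$ to a level-$\ell$ bin with a member containing $S$. The sets assigned to one bin have size at least $2^\ell$ and together cover fewer than $2^{\ell+2}$ vertices. So an antichain among them has at most $4k$ members. By Dilworth's theorem, they split into at most $4k$ chains.

A vertex *touches* a bin if it lies in one of its members. It touches at most $k$ bins per level, and it touches the parent of each. For each touched bin, from the top level down, its directory records:

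* the position of the parent among the touched bins of the previous level;
* the number of the bin among its siblings;
* which chains of the bin the vertex meets.

This takes $O(1)$ bits per level. Two listed bins coincide exactly when their parents coincide and their numbers agree. ∎

From now on, "chain" means a chain of this partition. The *cells* of a chain $S_1\subsetneq\dots\subsetneq S_m$ are the sets $S_j\setminus S_{j-1}$, where $S_0=\emptyset$.

**Lemma 5.2.** *For any $R\subseteq V$ and any collection $\mathcal P$ of chains, the chains of $\mathcal P$ have in total $O(|R|+|\mathcal P|)$ cells that intersect $R$.*

*Proof.* Put $d=\lceil\log k\rceil+1$. For $Q\in\mathcal P$ of level $\ell$, choose a vertex $p_Q$ in its smallest set. The members of level at most $\ell-d$ that contain $p_Q$ lie inside at most $k$ maximal ones. So they cover fewer than $k2^{\ell-d+1}\le2^\ell$ vertices. Choose $p'_Q$ in the smallest set of $Q$ and outside all of them. Then every member containing both $p_Q$ and $p'_Q$ has level greater than $\ell-d$.

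Let $R'$ be $R$ together with all these vertices. Map each cell $S_j\setminus S_{j-1}$ that intersects $R$ to the trace $S_j\cap R'$. Different cells of one chain get different traces.

Consider the chains that produce one given trace. They are all met by a common vertex. The trace contains $p_Q,p'_Q$ for each such chain $Q$, so their levels pairwise differ by less than $d$. There are thus at most $4k^2d$ of them. By Theorem 2.3, the number of traces is $O(|R'|)$. ∎

### 5.2 Balancing the cells

Given vertex weights $w$, let $w(Q)$ be the weight of the largest set of $Q$. For $v$ meeting $Q$, let $C_Q(v)$ be its cell. Define
$$\mathrm{cost}_w(v)=\sum_{Q\text{ met by }v}\log\frac{w(Q)}{w(C_Q(v))}.$$
The next proof combines sampling in the style of [CS89] with iterative reweighting in the style of [Wel88].

**Lemma 5.3.** *There are positive integer weights with $\mathrm{cost}_w(v)=O(\log n)$ for every $v$.*

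*Proof.* Every vertex meets at most $L=4k^2(h+1)$ chains. We first show that there is a constant $B$ such that all positive integer weights of total $W\le2n$ satisfy
$$\sum_Q\ \sum_{C\text{ cell of }Q}w(C)\log\frac{w(Q)}{w(C)}\le Bn\log n.\tag{1}$$

The logarithm in (1) is at most one plus the number of powers of two $\theta$ with $w(C)\le\theta\le w(Q)$. The added ones contribute $\sum_Qw(Q)\le LW$.

Fix $\theta$, and let $\mathcal P_\theta=\{Q:w(Q)\ge\theta\}$. Put each $v$ into $R$ independently with probability $1-e^{-w(v)/\theta}$. Then $\mathbb E|R|\le W/\theta$. A cell with $w(C)\le\theta$ intersects $R$ with probability $1-e^{-w(C)/\theta}\ge w(C)/(2\theta)$. Taking expectations in Lemma 5.2 gives
$$\sum_{Q\in\mathcal P_\theta}\ \sum_{C:\,w(C)\le\theta}w(C)=O(W+\theta|\mathcal P_\theta|).$$
Sum this over the $O(\log n)$ choices of $\theta$. Since $\sum_\theta\theta|\mathcal P_\theta|\le2\sum_Qw(Q)\le2LW$, we obtain (1).

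Now consider the potential
$$\Phi(w)=\sum_Q\log\frac{w(Q)!}{\prod_{C\text{ cell of }Q}w(C)!}\ \ge 0.$$
By the entropy bound on multinomial coefficients, $\Phi(w)$ is at most the left side of (1). Adding one to $w(v)$ increases $\Phi$ by
$$\sum_{Q\text{ met by }v}\log\frac{w(Q)+1}{w(C_Q(v))+1}\ \ge\ \mathrm{cost}_w(v)-L.$$

Start with unit weights. While some vertex has cost above $B\log n+L$, add one to its weight. After $n$ steps we would have $W=2n$ and $\Phi>Bn\log n$, contradicting (1). So the process stops earlier, with the required weights. ∎

### 5.3 The tree of a chain

For a chain $Q$ with sets $S_1\subsetneq\dots\subsetneq S_m$, build a Cartesian tree $T_Q$ [Vui80]. Its leaves, from left to right, are the $m$ cells and then the *outer leaf* $V\setminus S_m$. Every vertex belongs to one leaf. The gap after leaf $j$ represents $S_j$ and has value $\mathrm{val}(S_j)$.

The root splits the leaves at all gaps of least value and receives that value. The parts are split recursively. Values thus increase strictly downwards. Write $\mathrm{lca}_Q(u,v)$ for the lowest common ancestor of the leaves of $u$ and $v$. If these leaves differ, its value is the least value of a member of $Q$ that separates $u,v$.

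Give each cell its weight from Lemma 5.3, and give the outer leaf weight $w(Q)$. An edge is solid if it leads to an internal node with more than half of its parent's weight. By Lemma 2.4, a cell $C$ has a code of $O(1+\log(w(Q)/w(C)))$ bits, and the outer leaf has a code of $O(1)$ bits. Lemma 5.3 now gives the following.

**Corollary 5.4.** *The codes of a vertex in the trees of all chains that it meets have total length $O(\log n)$.*

A chain is *tight* for $s,t$ if it contains a tight set. On a tight chain, the codes answer the query.

**Lemma 5.5.** *Let $Q$ be tight for $s,t$. Some tight member of $Q$ separates $s$ from $v$ if and only if both conditions below hold:*

1. *the leaves of $v$ and $t$ lie strictly on the same side of the leaf of $s$;*
2. *$\mathrm{lca}_Q(s,v)$ is not a proper descendant of $z=\mathrm{lca}_Q(s,t)$.*

*Proof.* By symmetry, let $s$ be left of $t$. The tight members are the gaps between consecutive children of $z$ that lie between $s$ and $t$. The leftmost one immediately follows the child containing $s$. One of them separates $s,v$ exactly when $v$ lies to the right of that child. This is what the two conditions say. ∎

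## 6 A Characterization of Tight Chains

We use the hierarchy tree $\mathcal T$ of [KKKP04], defined here for $\mathcal S$. Its root is $V$ and its leaves are the singletons. For a node $\nu$ with $|\nu|\ge2$, let $\mathrm{val}(\nu)$ be the least value of a member that splits $\nu$. The children of $\nu$ are the maximal subsets of $\nu$ that no member of this value splits. Values increase strictly downwards.

For a node $\mu$ with parent $\nu$, put
$$\mathcal S(\mu)=\{S\in\mathcal S:\ \mathrm{val}(S)=\mathrm{val}(\nu),\ \mu\subseteq S,\ \nu\not\subseteq S\}.$$
Let $\mathrm{ch}(\mu)$ be the set of chains that contain a member of $\mathcal S(\mu)$, and let $\mathrm{ch}(V)=\emptyset$. Every vertex of $\mu$ meets every chain of $\mathrm{ch}(\mu)$.

Let $Q\in\mathrm{ch}(\mu)$. Choose $S\in Q\cap\mathcal S(\mu)$, $u\in\mu$ and $u'\in\nu\setminus S$. Then $z=\mathrm{lca}_Q(u,u')$ has value $\mathrm{val}(\nu)$. No set of smaller value splits $\nu$, so all of $\nu$ lies below $z$. In particular, $z$ depends only on $\nu$ and $Q$.

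No set of value at most $\mathrm{val}(\nu)$ splits $\mu$, so all of $\mu$ lies below one child of $z$. The edge to that child is the *anchor* of $(\mu,Q)$. The pair $(\mu,Q)$ is *marked* if its anchor is dashed.

**Lemma 6.1.** *Let $\mu_s,\mu_t$ be the children of $\nu=\mathrm{lca}_{\mathcal T}(s,t)$ that contain $s,t$. A chain $Q$ is tight if and only if one of the following holds:*

1. *$Q$ belongs to exactly one of $\mathrm{ch}(\mu_s)$ and $\mathrm{ch}(\mu_t)$;*
2. *$Q$ belongs to both, and for some $u\in\{s,t\}$ the pair $(\mu_u,Q)$ is marked and its anchor starts at $\mathrm{lca}_Q(s,t)$.*

*Proof.* The tight sets are those of value $\mathrm{val}(\nu)$ that separate $s,t$. Sets of this value split no child of $\nu$. So the tight sets form the symmetric difference of $\mathcal S(\mu_s)$ and $\mathcal S(\mu_t)$. This settles every chain that is not in both $\mathrm{ch}(\mu_s)$ and $\mathrm{ch}(\mu_t)$.

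If $Q$ is in both, the two anchors start at the same node $z$, and $Q$ is tight exactly when $\mathrm{lca}_Q(s,t)=z$. In that case the anchors are distinct edges out of $z$, so at least one is dashed. ∎

We next choose the solid edges of $\mathcal T$, from the root down. The edge from $\nu$ to its child $\mu$ is solid exactly when all three conditions hold:

* **(a)** $|\mu|>|\nu|/2$;
* **(b)** no pair $(\mu,Q)$ is marked;
* **(c)** the union of $\mathrm{ch}(\cdot)$ over $\mu$, $\nu$ and the nodes above $\nu$ on its solid path has at most $16k^3$ chains.

The dashed edges cut the root path of a vertex $u$ into *segments*. The *history* of $u$ is a sequence of chains, built by walking down this path. At each node $\mu$, append the chains of $\mathrm{ch}(\mu)$ that have not yet been written in the current segment. Append them in one fixed order of nonincreasing level.

**Lemma 6.2.** *The history of $u$ splits into $k$ subsequences of nonincreasing level. The number of segments and the length of the history are $O(\log n)$.*

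*Proof.* Consider a subsequence of strictly increasing level. Its entries were written at distinct nodes $\mu_1\supsetneq\mu_2\supsetneq\cdots$. Choose $S_j\in\mathcal S(\mu_j)$ in the $j$-th chain. For $j<l$, the set $S_j$ contains the parent of $\mu_l$ and $S_l$ does not, so $S_j\not\subseteq S_l$. Also $|S_j|<|S_l|$. These sets therefore form an antichain containing $u$, and there are at most $k$ of them.

Classify each entry by the length of the longest strictly increasing subsequence that ends there. This gives the $k$ nonincreasing subsequences.

Let $p$ be the number of segments. A nonincreasing subsequence involves at most $p+h$ pairs (segment, level). Each pair accounts for at most $4k^2$ entries. So the history has length at most
$$4k^3(p+h).\tag{2}$$

It remains to count the dashed edges on the path. At most $\log n$ violate (a). An edge that violates (b) yields a dashed anchor above the leaf of $u$ in some chain that $u$ meets. Different edges yield different anchors, because the values differ. By Corollary 5.4 there are $O(\log n)$ such edges.

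Let $f$ edges violate (c). For each of them, the two adjacent segments together have more than $16k^3$ entries. By (2), $16k^3f\le8k^3(p+h)$. Hence $p\le O(\log n)+(p+h)/2$, which gives $p=O(\log n)$. ∎

## 7 Algorithm for Deciding Membership from Labels

### 7.1 The labels

The label of $u$ has four parts.

* **(L1)** The directory of $u$.
* **(L2)** For each chain $Q$ in the directory, the codes in $T_Q$ of the leaf of $u$ and of the outer leaf. A record in the first code is *flagged* if its edge is the anchor of a pair $(\mu,Q)$ with $u\in\mu$.
* **(L3)** The history of $u$, with separators between segments. Each entry says whether it was written at the first node $\mu$ of its segment. If so, it also says whether $(\mu,Q)$ is marked.
* **(L4)** The code of $u$ in $\mathcal T$, with unit leaf weights and any fixed order of children. If a dashed edge starts at a node with a solid child $\mu'$, its record also carries the *mask* of $\mu'$, defined next.

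Let $\mu'$ be entered by a solid edge. The entries written in its segment up to and including $\mu'$ are the same for all vertices of $\mu'$. By (c) there are at most $16k^3$ of them. The mask is the bit vector that selects $\mathrm{ch}(\mu')$ among these entries.

Parts (L1), (L2) and (L4) take $O(\log n)$ bits by Lemma 5.1, Corollary 5.4, and Lemmas 2.4 and 6.2. In (L3), a chain is named by three fields:

* the number of its subsequence in Lemma 6.2;
* in unary, the drop in level since the previous entry of that subsequence, or since $h$ for its first entry;
* its position among the at most $4k^2$ chains of that level in the directory.

The drops sum to at most $kh$, so (L3) also takes $O(\log n)$ bits.

By (b), every marked pair $(\mu,Q)$ with $u\in\mu$ has $\mu$ at the start of a segment, and so has its own entry in the history. As $\mu$ descends, the anchors descend in $T_Q$. Therefore:

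> (∗) The $j$-th marked entry for $Q$ in (L3) has the $j$-th flagged record for $Q$ in (L2) as its anchor.

### 7.2 Query algorithm and correctness

Given the labels of $s,t,v$, let $\nu,\mu_s,\mu_t$ be as in Lemma 6.1.

1. From (L4), find the number $j$ of dashed edges above $\nu$, and which of the edges to $\mu_s,\mu_t$ are dashed.
2. For $u\in\{s,t\}$, find $\mathrm{ch}(\mu_u)$ and the marked pairs.
   * If the edge to $\mu_u$ is dashed, then $\mu_u$ starts segment $j+2$. Read both from (L3), and find the anchors of the marked pairs by (∗).
   * If it is solid, there are no marked pairs. The other vertex leaves $\nu$ by a dashed edge and carries the mask of $\mu_u$. Apply this mask to segment $j+1$ of the history of $u$.
3. Match chains across the three directories, and find the tight chains by Lemma 6.1.
4. Answer yes if some tight chain passes the test of Lemma 5.5.

Every chain examined is met by $s$ or $t$, so its outer code is available. That code serves for any of the three vertices that does not meet the chain. All tests in Steps 3 and 4 are provided by Lemma 2.4. Correctness follows from Lemmas 6.1 and 5.5.

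### 7.3 Running time

We first show that a multitape Turing machine can run the algorithm in $O(\log n)$ steps.

Scans of (L4) and (L3) perform Step 1 and select the entries that name $\mathrm{ch}(\mu_u)$. To locate these chains in (L2), distribute (L2) over $4k^2$ tapes. Tape $l$ receives the $l$-th chain of each level, with level separators.

Make one pass for each of the $k$ subsequences of the history. In a pass, a selected entry selects its chain and notes whether $(\mu_u,Q)$ is marked. Each marked entry in the first $j+1$ segments erases the first remaining flag of its chain. Levels do not increase within a pass, so the heads move only forward. After all passes, by (∗), the anchor of a marked pair $(\mu_u,Q)$ is the first remaining flagged record of $Q$.

Steps 3 and 4 then proceed level by level. Each level has $O(1)$ bins and chains, so the coincidences between them fit in the finite control. Each code is scanned $O(1)$ times. The total is $O(\log n)$ steps.

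Finally, use the tabulation of [HPV75]. The tapes occupy $O(1)$ words. The state and the cells within distance $\gamma\log n$ of each head determine the next $\gamma\log n$ steps. For a small constant $\gamma>0$, the table of these transitions has $O(\sqrt n)$ words and does not depend on $\mathcal S$. So $O(1)$ lookups simulate the machine. This completes the proof of Theorem 3.1. ∎

*Proof of Theorems 1.2 and 1.3.* Apply Theorem 3.1, with $k=5$ and $\mathrm{val}=c$, to each family of Theorem 4.1. Concatenate the $r$ labels. By item 1 of Theorem 4.1, every tight set is a minimum cut between $s$ and $t$. Together with item 2, this shows that $v\notin\mathsf{Near}(s,t)$ exactly when one of the $r$ queries answers yes. Graphs are the case $r=2$. ∎

## 8 Reporting a Nearest Mincut

This section proves Theorem 1.4. The structure is an all-pairs analogue of the farthest mincut DAG of [BGK22]. We first index nearest mincuts by the edges of a Gomory–Hu tree.

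**Lemma 8.1.** *Let $ab$ be the first edge of least weight on the tree path from $s$ to $t$, with $a$ nearer to $s$. Then $\mathsf{Near}(s,t)=\mathsf{Near}(a,b)$.*

*Proof.* All edges between $s$ and $a$ are heavier, so no cut of capacity $\lambda(s,t)=\lambda(a,b)$ separates $s,a$. The side $D$ of the tree edge that contains $a$ is a mincut for both pairs. Both nearest mincuts therefore contain $s,a$ and lie inside $D$, which avoids $t,b$. So each is a mincut for the other pair, and each contains the other. ∎

Let $\mathcal F$ consist of the singletons and, for each nearest mincut, the smaller of its two sides, with ties broken arbitrarily. By Lemma 8.1, $|\mathcal F|\le3n$.

**Lemma 8.2.** *The family $\mathcal F$ is locally $4r$-wide, and each $S\in\mathcal F$ contains at most $7|S|$ members.*

*Proof.* Take an antichain of $q$ nearest mincuts, each of size at most $n/2$, with a common vertex. By averaging, some vertex is avoided by at least $q/2$ of them. Corollary 4.4 gives $q\le2r$. The same holds for farthest mincuts, and singletons do not increase the local width.

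A non-singleton member $Y\subseteq S$ is $\mathsf{Near}(a,b)$ or $\mathsf{Far}(a,b)$ for a tree edge $ab$ with $a\in S$. Edges with $b\in S$ give at most $4|S|$ sets.

Suppose $b\notin S$. The sets $Z$ of least capacity with $a\in Z\subseteq S$ are then $(a,b)$-mincuts, and $Y$ is the smallest or the largest of them. This leaves two possibilities for each $a\in S$. Adding the singletons gives $7|S|$. ∎

*Proof of Theorem 1.4.* Store the Hasse diagram of $\mathcal F$. The parents of a member form an antichain with a common vertex, so there are at most $4r$ of them. Also store the Gomory–Hu tree, with weights replaced by their ranks. Each directed tree edge points to the smaller side of its nearest mincut and records which side that is.

Root the tree. Lowest common ancestors and least edges on paths can be found in $O(1)$ time with $O(n)$ words [HT84, DLW14]. Keep two copies of the path structure, one breaking ties towards deeper edges and one towards shallower edges. Use the first on the ascending part of the path and the second on the descending part. Take the lighter result, preferring the ascending part on a tie. This is the edge of Lemma 8.1.

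From the set $S$ to which that edge points, search the Hasse diagram downwards and output the singletons reached. By Lemma 8.2, the search visits $O(|S|)$ nodes and $O(r|S|)$ arcs.

For the encoding bound, each parent set is one of $\sum_{j\le4r}\binom{3n}{j}$ possibilities. It therefore takes $O(r\log(2n/r))$ bits. The remaining data take $O(n\log n)$ bits, which is within the bound. ∎

## 9 Sensitivity Labels for the Insertion of an Edge

*Proof of Corollary 1.6.* Inserting $f$ with positive weight increases $\lambda(s,t)$ exactly when every $(s,t)$-mincut splits $f$. As in [PQ80], this holds exactly when $f$ meets both $\mathsf{Near}(s,t)$ and $\mathsf{Near}(t,s)$.

Indeed, if $f$ misses one of them, that mincut keeps its capacity. If $f$ meets both, every $(s,t)$-mincut splits it, because such a cut contains the first set and avoids the second. The condition takes $2|f|$ membership queries. ∎

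## 10 Lower Bound

*Proof of Theorem 1.5.* Let $n\ge5$, $p=\lfloor(n-1)/2\rfloor$, $q=n-1-p$ and $g=\min\{r-1,\lfloor p/2\rfloor\}$. The vertices are $s$, $t_1,\dots,t_p$ and $v_1,\dots,v_q$. Join $s$ to each $t_i$ by an edge of weight $n$. For each $j$, choose any $g$-element set $T_j\subseteq\{t_1,\dots,t_p\}$, and add the hyperedge $T_j\cup\{v_j\}$ with weight one.

Since $c(\{t_i\})<2n$, every $(s,t_i)$-mincut contains all $t_l$ with $l\ne i$. If $t_i\notin T_j$, every such mincut contains $v_j$, since otherwise adding $v_j$ would save one unit. If $t_i\in T_j$, removing $v_j$ from a mincut does not increase its capacity. Hence
$$v_j\in\mathsf{Near}(s,t_i)\iff t_i\notin T_j.$$

The nearest mincuts therefore determine all the sets $T_j$. Encoding them takes at least
$$q\log\binom pg\ \ge\ qg\log(p/g)=\Omega(nr\log(2n/r))$$
bits. The $n$ labels of a labeling scheme form such an encoding, so some label has $\Omega(r\log(2n/r))$ bits. ∎

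For $r=n$ the bound is $\Omega(n^2)$. So, unlike Gomory–Hu trees, linear-space representations of nearest mincuts do not extend to all symmetric submodular functions.

## 11 Conclusion and Future Works

The nearest mincuts of a graph can be stored with $O(1)$ words at each vertex and queried locally in constant time. For hypergraphs, we determined the total space for every rank. Three questions remain open.

**Edge failures.** The structure of [BPP26b] also decides whether some $(s,t)$-mincut separates two further vertices. Our labels do not answer this query. Can $O(\log n)$-bit labels do so?

**Very large rank.** For $r=n^{1-o(1)}$, our label length $O(r\log n)$ exceeds the lower bound $\Omega(r\log(2n/r))$. Is the lower bound attainable by labels?

**Construction time.** Our construction takes polynomial time. Can the labels be computed in almost-linear time?

## A Missing Proofs

*Proof of Lemma 2.4.* We use alphabetic codes [GM59]. Given positive weights $\omega_1,\dots,\omega_q$ with sum $\Omega$, there are prefix-free binary words in increasing lexicographic order, the $j$-th of length at most $\log(\Omega/\omega_j)+2$.

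The weight of a node is the total weight of the leaves below it. For an internal node $z$, let $\omega(z)>0$ be the total weight of its dashed children. On each maximal solid path of internal nodes, assign words $\alpha(z)$ from top to bottom, using the weights $\omega(z)$. Among the dashed children $z'$ of $z$, assign words $\beta(z')$ from left to right, using their own weights.

The record of the dashed edge $(z,z')$ consists of $\alpha(z)$, $\beta(z')$ and one bit. The bit tells on which side of the solid child of $z$, if there is one, the node $z'$ lies. Delimiters cost a constant factor.

If $y$ is the top of the solid path through $z$, the record has $O(1+\log(w(y)/w(z')))$ bits. The next solid path starts at $z'$. So these lengths telescope to the stated bound.

For two distinct leaves, the first records that differ belong to dashed edges leaving the same solid path. The common records before them are the dashed edges above the lowest common ancestor.

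* If the two $\alpha$-words agree, both leaves leave that ancestor by dashed edges. The $\beta$-words give their order.
* Otherwise, the smaller $\alpha$-word names the ancestor. Its leaf leaves by a dashed edge and the other by the solid edge. The side bit gives their order.

Finally, $\mathrm{lca}(x,y)$ and $\mathrm{lca}(x,v)$ both lie on the root path of $x$. Their depths are compared first by the number of dashed edges above them, and then by their $\alpha$-words. The case $v=x$ is recognized by equality of codes. ∎
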